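\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title[Vacant set on the giant component: a short proof]{A short proof of the
phase transition for the vacant set of random walk on the giant component}
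\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wassmer proved that the vacant set of random walk on the giant component of a
sparse Erd\H{o}s--R\'enyi graph breaks into small pieces at the critical level
of random interlacements on the Poisson--Galton--Watson tree. We give a short
proof of this theorem, which also lowers the bound on the small components from
$O(\log^7 n)$ to $O(\log n)$. A change of measure replaces the auxiliary process
and the coupling of the original argument, and the size of the vacant set is
obtained from a last-visit identity. The only result on random graphs that we
quote is the classical theorem of Erd\H{o}s and R\'enyi.
\end{abstract}

\maketitle

\section{Introduction}

A random walk on a large finite graph, run for a time proportional to the
volume, may or may not leave a macroscopic connected set of vertices unvisited.
Benjamini and Sznitman \cite{BS08} studied this question on the discrete torus,
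and it led to Sznitman's model of random interlacements \cite{Szn10}. For the
giant component of a sparse Erd\H{o}s--R\'enyi graph it was answered by Wassmer
\cite{Was15}. The purpose of this note is to give a simpler proof of that result.

Fix $\rho>1$ and put $p=\rho/n$. Under $\PP_{n,p}$, let $G$ be the graph on
$[n]=\{1,\dots,n\}$ in which pairs of vertices are joined independently with
probability $p$. We write $\cC_i(\Gamma)$ for the $i$-th largest component of a
graph $\Gamma$, and $\cC_1=\cC_1(G)$. For $\lambda>1$ let $\xi_\lambda$ be the
positive root of $1-e^{-\lambda s}=s$, and let $\xi=\xi_\rho$. Given $G$, let
$(X_k)_{k\ge0}$ be the stationary simple random walk on $\cC_1$. The joint law
of $G$ and $X$ is denoted by $\bP_n$. For $u\ge0$, the vacant set at level $u$ is
\begin{equation}\label{def:vset}
\cV^u=\cC_1\setminus\{X_0,\dots,X_t\},\qquad
t=\lfloor u\rho(2-\xi)\xi n\rfloor .
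\end{equation}
Sets of vertices are identified with the subgraphs they induce.

Let $\cT$ be a Poisson($\rho$)--Galton--Watson tree with root $\varnothing$, not
conditioned to survive. Let $\capa_\cT(\varnothing)$ be the degree of the root
times the probability that simple random walk started there never returns, and
set
\begin{equation}\label{def:phi}
\varphi(u)=\EE\big[e^{-u\capa_\cT(\varnothing)}\big].
\end{equation}

\begin{theorem}\label{thm:main}
Let $u_\star\in(0,\infty)$ be the critical parameter of random interlacements on
$\cT$ conditioned on non-extinction. Equivalently, $u_\star$ is the solution of
$\rho\varphi(u)=1$.
\begin{itemize}
\item If $u<u_\star$, put $\zeta(u,\rho)=\varphi(u)\,\xi_{\rho\varphi(u)}\in(0,1)$.
There is $C=C(u,\rho)<\infty$ such that, for every $\epsilon>0$,
\begin{equation}\label{eq:super}
\lim_{n\to\infty}\bP_n\left[\Big|\frac{|\cC_1(\cV^u)|}{n}-\zeta(u,\rho)\Big|
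\le\epsilon,\quad |\cC_2(\cV^u)|\le C\log n\right]=1 .
\end{equation}
\item If $u>u_\star$, there is $C=C(u,\rho)<\infty$ such that
\begin{equation}\label{eq:sub}
\lim_{n\to\infty}\bP_n\big[\,|\cC_1(\cV^u)|\le C\log n\,\big]=1 .
\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{Was15}, with $\log n$ in place of $\log^7n$. Besides
elementary probability, the proof quotes three results, all stated in
Section~\ref{sec:not}: the Erd\H{o}s--R\'enyi theorem, the Cheeger bound for
finite Markov chains, and Tassy's equation for $u_\star$ \cite{Tas10}. As in
\cite{Was15}, the last of these serves only to recognise the threshold once it
has been found.

Related phase transitions are known for random regular graphs
\cite{CTW11,CF13,CT13}, for Erd\H{o}s--R\'enyi graphs dense enough to be
connected \cite{CF13}, for the configuration model \cite{CH22} and for the torus
\cite{DGRST23}. Dereich \cite{Der24} proved a general local limit theorem for
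the trace of the walk near a random vertex. Its main hypothesis is that the
graph, when explored along the walk, resembles its local limit for longer than
the mixing time.

\medskip
Like Wassmer, we work with the set of all unvisited vertices,
\[
\cW=[n]\setminus\{X_0,\dots,X_t\},
\]
which consists of $\cV^u$ and the small components of $G$. We also use the same
observation of Cooper and Frieze \cite[Lemma 6]{CF13}: a walk learns nothing
about the edges between vertices it has not visited. Two things then have to be
done, and we do both differently from \cite{Was15}.

The first is to show that $|\cW|/n\to\varphi(u)$. We cut the trajectory into
almost independent blocks of length about $n^{1/4}$. The probability that one
block meets a given set is \emph{exactly} proportional to a finite-time capacity
of that set. This capacity is defined through walks of length $o(\sqrt n)$,
which cannot distinguish $G$ from a Galton--Watson forest. Taking sets of one and
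two points gives the mean and the variance together. In this way we avoid the
coupling of balls of logarithmic radius, the escape estimates on trees, the
Aldous--Brown approximation, the Dirichlet form bounds on mean hitting times and
the martingale concentration inequality of \cite[Section 3]{Was15}. We do not
need the sharp mixing time of the giant component \cite{FR08,BKW14} either. A
crude bound suffices, and we prove it in Lemma~\ref{lem:mix}. Cutting into
blocks is a standard device, used for concentration in \cite{CTW11,Was15}, and
comparing $G$ with a tree only along the walk is the principle behind
\cite{Der24}.

The second is to deal with the starting point. A walk started in $\cC_1$ carries
information about the whole graph, so the observation of Cooper and Frieze does
not apply to it. In \cite[Section 4]{Was15} this is overcome by building a
process that jumps between components and coupling it to $X$ after a burn-in
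period, which is the source of the exponent $7$. We simply start the walk at a
uniform vertex of $G$. For this walk $\cW$ is exactly an Erd\H{o}s--R\'enyi
graph, and by the Cauchy--Schwarz inequality an event that is unlikely for it is
also unlikely under $\bP_n$.

\begin{remark}
The time $t$ in \eqref{def:vset} is asymptotically $u$ times the sum of the
degrees in $\cC_1$, see Lemma~\ref{lem:vol}. The constant $\zeta(u,\rho)$ is the
positive root of $\zeta=\varphi(u)(1-e^{-\rho\zeta})$. Equation (5.2) in the
arXiv version of \cite{Was15} has the root $\xi_{\rho\varphi(u)}$ instead. That
is the density of the giant vacant component within $\cW$, and it has to be
multiplied by $\varphi(u)$ to give the density within $[n]$.
\end{remark}

Section~\ref{sec:not} contains the quoted results and two preliminary lemmas.
The size of $\cW$ is computed in Section~\ref{sec:size}, the two starting
distributions are compared in Section~\ref{sec:comp}, and
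Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:not}

Throughout, $\rho$ and $u$ are fixed, constants may depend on them, and $n$ is
large. We write a.a.s.\ for ``with probability tending to one''. For random
variables, $Y_n=o(a_n)$ means that $Y_n/a_n\to0$ in probability. The largest
component of $G$ is a.a.s.\ unique, so the rule for breaking ties does not affect
the theorem. We break them uniformly at random, which makes the vertices
exchangeable.

\subsection{Random graphs}
For a set $S$ of vertices, let $\vol(S)=\sum_{x\in S}\deg(x)$ and let
$\partial S$ be the set of edges with exactly one endpoint in $S$.

\begin{theorem}[\cite{ER60}, see also \cite{Bol01,JLR00}]\label{thm:ER}
For each positive $\lambda\ne1$ there is $C_\lambda<\infty$ with the following
property. Let $\Gamma$ have law $\PP_{N,p'}$, where $N\to\infty$ and
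$Np'\to\lambda$. If $\lambda<1$, then a.a.s.\
$|\cC_1(\Gamma)|\le C_\lambda\log N$. If $\lambda>1$, then
$|\cC_1(\Gamma)|=\xi_\lambda N+o(N)$ and a.a.s.\
$|\cC_2(\Gamma)|\le C_\lambda\log N$.
\end{theorem}

The function $h(s)=1-e^{-\rho s}$ is strictly concave and fixes $0$ and $\xi$.
Hence
\begin{equation}\label{eq:concave}
h(s)/s\text{ is strictly decreasing},\qquad h(\xi)/\xi=1,\qquad
\rho(1-\xi)=h'(\xi)<1 .
\end{equation}
The next two facts are classical. We include their proofs for completeness.

\begin{lemma}\label{lem:vol}
A.a.s.\ all degrees in $G$ are at most $\log n$. Moreover,
$\vol(\cC_1)=\rho(2-\xi)\xi n+o(n)$.
\end{lemma}

\begin{proof}
The expected number of vertices of degree at least $d$ is at most $n\rho^d/d!$,
which tends to zero for $d=\lceil\log n\rceil$.

Condition on a given set $S$, of size $\xi n+o(n)$, being the unique largest
component. The graph on $[n]\setminus S$ then has law $\PP_{n-|S|,p}$,
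conditioned to have no component with $|S|$ or more vertices. This condition has
probability $1-o(1)$ by Theorem~\ref{thm:ER}, since $\rho(1-\xi)<1$. By the law
of large numbers there are therefore $\frac12\rho(1-\xi)^2n+o(n)$ edges outside
$\cC_1$. Subtract this from the $\frac12\rho n+o(n)$ edges of $G$ and multiply
by two.
\end{proof}

\subsection{Random walks}
On a locally finite graph $\Gamma$, let $P^\Gamma_x$ and $P^\Gamma_\mu$ be the
laws of simple random walk started at a vertex $x$ and from a distribution
$\mu$. A walk at an isolated vertex stays there. We write $K$ for the transition
matrix, $Q=(I+K)/2$ for its lazy version, and
$\tilde H_A=\inf\{k\ge1:X_k\in A\}$. The stationary distribution on a finite
component $\cC$ is $\pi_\cC(x)=\deg(x)/\vol(\cC)$, $x\in\cC$ (a point mass if
$|\cC|=1$), and we abbreviate $\pi=\pi_{\cC_1}$.

The Cheeger bound of Sinclair and Jerrum (\cite{SJ89}, see also
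\cite[Chapters 12 and 13]{LPW09}) states the following. If $|\cC|\ge2$,
$\Phi>0$, and $|\partial S|\ge\Phi\min\{\vol(S),\vol(\cC\setminus S)\}$ for all
$S\subset\cC$, then
\begin{equation}\label{eq:cheeger}
\max_{x\in\cC}\|Q^k(x,\cdot)-\pi_\cC\|_{\mathrm{TV}}
\le\vol(\cC)\,e^{-k\Phi^2/8}\qquad\text{for all }k\ge0 .
\end{equation}

\begin{lemma}\label{lem:mix}
Let $\ell=\lceil\log^8n\rceil$. Then a.a.s.\
$\max_{x\in\cC_1}\|Q^\ell(x,\cdot)-\pi\|_{\mathrm{TV}}\le n^{-2}$.
\end{lemma}

The reason is that components of intermediate size are exponentially unlikely,
while a small boundary is not much more likely than an empty one. The first fact
comes from Karp's exploration \cite{Kar90}. The use of the second is an idea
from Pete's appendix to \cite{CP04}.

\begin{proof}
Let $1\le k\le\frac23\xi n$. Explore the component of vertex $1$ by processing
the discovered vertices one at a time. Let independent Bernoulli($p$) variables
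$\omega_{y,i}$ decide whether $y\ne1$, if still undiscovered, is adjacent to the
$i$-th processed vertex. If the component has $k$ vertices, then exactly $k-1$
vertices $y$ have a success among $\omega_{y,1},\dots,\omega_{y,k}$. The number
of such $y$ has law $\Bin(n-1,1-(1-p)^k)$. By \eqref{eq:concave}, its mean is at
least $(n-1)h(k/n)\ge(1+c)k$, for some $c=c(\rho)>0$. By the Chernoff bound, the
component has size $k$ with probability at most $e^{-ak}$, for some
$a=a(\rho)>0$. Consequently
\begin{equation}\label{eq:comp}
\sum_{|S|=k}\PP_{n,p}[S\text{ is connected}]\;
\PP_{n,p}[\partial S=\emptyset]\le ne^{-ak},
\end{equation}
since the left side is the expected number of components of size $k$.

Choose $\delta\in(0,1)$ so small that $\delta^{-\delta}e^{2\rho\delta}\le e^{a/2}$.
For $|S|=k$ the variable $|\partial S|$ has law $\Bin(k(n-k),p)$, so
\begin{align*}
\PP_{n,p}\big[|\partial S|\le\delta k\big]
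\le\delta^{-\delta k}\,\EE_{n,p}\big[\delta^{|\partial S|}\big]
&=\delta^{-\delta k}\Big(1+\frac{\delta p}{1-p}\Big)^{k(n-k)}
\PP_{n,p}[\partial S=\emptyset]\\
&\le e^{ak/2}\,\PP_{n,p}[\partial S=\emptyset].
\end{align*}
As $\partial S$ is independent of the edges inside $S$, \eqref{eq:comp} shows
that the expected number of connected sets of size $k$ with
$|\partial S|\le\delta k$ is at most $ne^{-ak/2}$. So a.a.s.\ there is no such
set with $\log^2n\le k\le\frac23\xi n$.

A.a.s.\ $|\cC_1|/2\le\frac23\xi n$, and every nonempty proper subset of $\cC_1$
has at least one boundary edge. It follows that a.a.s.\ all connected
$S\subset\cC_1$ with $|S|\le|\cC_1|/2$ satisfy
\[
|\partial S|\ge|S|/\log^2n\ge\vol(S)/\log^3n .
\]
These quantities are additive over the components of $S$, so connectedness can
be dropped. One side of any partition of $\cC_1$ in two has at most $|\cC_1|/2$
vertices. Hence \eqref{eq:cheeger} applies with $\Phi=\log^{-3}n$, and gives the
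bound $n^2e^{-(\log^2n)/8}\le n^{-2}$.
\end{proof}

\subsection{Random interlacements}
The vacant set of random interlacements at level $u$ on a transient graph is the
random set that contains each finite set $A$ with probability $e^{-u\capa(A)}$,
where $\capa(A)=\sum_{x\in A}\deg(x)P_x[\tilde H_A=\infty]$; see
\cite{Szn10,Tei09}. The critical parameter is the infimum of the levels at which
this set almost surely has no infinite component.

The tree $\cT$ is infinite with probability $\xi$. Put
\[
\cL(u)=\EE\big[e^{-u\capa_\cT(\varnothing)}\,\big|\,|\cT|=\infty\big],\qquad
\tilde f(s)=\frac{e^{\rho\xi(s-1)}-(1-\xi)}{\xi}.
\]
Here $\tilde f$ is the offspring generating function of the subtree of vertices
with infinitely many descendants. Tassy \cite[Theorem 1]{Tas10} proved that,
given $|\cT|=\infty$, the critical parameter of $\cT$ is almost surely a
constant $u_\star\in(0,\infty)$, the only solution of
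$(\tilde f^{-1})'(\cL(u))=1$.

We have $\tilde f'=\rho(\xi\tilde f+1-\xi)$. Also $\varphi=\xi\cL+1-\xi$,
because the capacity vanishes on finite trees. Tassy's equation therefore reads
$\rho\varphi(u)=1$. In particular the capacity is not almost surely zero, so
$\varphi$ is strictly decreasing and
\begin{equation}\label{eq:ustar}
\rho\varphi(u)>1\ \text{ for }u<u_\star,\qquad
0<\rho\varphi(u)<1\ \text{ for }u>u_\star .
\end{equation}

\section{Size of the vacant set}\label{sec:size}

Recall that $\cW=[n]\setminus\{X_0,\dots,X_t\}$, with $t$ as in \eqref{def:vset}.

\begin{proposition}\label{prop:size}
Under $\bP_n$ we have $|\cW|=\varphi(u)n+o(n)$.
\end{proposition}

Let $L=\lceil n^{1/4}\rceil$. For a finite set $A$ of vertices in a locally
finite graph $\Gamma$, define the finite-time capacity
\[
\capa^L_\Gamma(A)=\frac1L\sum_{j=0}^{L-1}\sum_{x\in A}
\deg(x)\,P^\Gamma_x[\tilde H_A>j].
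\]
It is at most $\vol(A)$, and it is additive over the components of $\Gamma$.
Consider the stationary walk on a finite component $\cC$. The probability that
its last visit to $A$ before time $L$ occurs at $x\in A\cap\cC$ and at time
$L-1-j$ is $\pi_\cC(x)P^\Gamma_x[\tilde H_A>j]$. Summing over $x$ and $j$ gives
\begin{equation}\label{eq:last}
\capa^L_\Gamma(A\cap\cC)=\frac{\vol(\cC)}{L}\,
P^\Gamma_{\pi_\cC}\big[\{X_0,\dots,X_{L-1}\}\cap A\ne\emptyset\big].
\end{equation}
For the rest of this section, $A$ is either $\{1\}$ or $\{1,2\}$.

\subsection{Probability of being vacant}

\begin{lemma}\label{lem:vacant}
Under $\PP_{n,p}$ we have $P^G_\pi[A\subset\cW]=e^{-u\capa^L_G(A)}+o(1)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:vol} and~\ref{lem:mix} we may assume that
$\pi(A)=O(n^{-1}\log n)$ and that $G$ satisfies the mixing bound. Let
$B_1,B_2,\dots$ be i.i.d.\ $\Bin(\ell,\frac12)$ variables independent of $X$, so
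that $B_i$ steps of $X$ have transition matrix $Q^\ell$. Set
\[
m=\lfloor t/(L+\ell)\rfloor,\qquad s_1=0,\qquad s_{i+1}=s_i+L+B_i .
\]
The blocks $\{s_i,\dots,s_i+L-1\}$, $1\le i\le m$, are disjoint subsets of
$\{0,\dots,t\}$. They leave out $t+1-mL=O(n^{3/4}\ell)$ times. By stationarity,
the walk is in $A$ at one of these times with probability at most
$(t+1-mL)\pi(A)=o(1)$.

Let $q=P^G_\pi[\{X_0,\dots,X_{L-1}\}\cap A\ne\emptyset]$. Given $s_1,\dots,s_i$
and the walk up to time $s_i+L$, the law of $X_{s_{i+1}}$ is
$Q^\ell(X_{s_i+L},\cdot)$. So the conditional probability of avoiding $A$ during
block $i+1$ is within $n^{-2}$ of $1-q$. By induction, the probability of
avoiding $A$ during all blocks is within $mn^{-2}$ of $(1-q)^m$. Since
$|(1-q)^m-e^{-mq}|\le mq^2\le mL^2\pi(A)^2=o(1)$, we obtain
\[
P^G_\pi[A\subset\cW]=e^{-mq}+o(1),\qquad\text{where}\quad
mq=\frac{mL}{\vol(\cC_1)}\,\capa^L_G(A\cap\cC_1)
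\]
by \eqref{eq:last}. Lemma~\ref{lem:vol} gives $mL/\vol(\cC_1)=u+o(1)$. All other
components a.a.s.\ have volume $O(\log^2n)$, so \eqref{eq:last} also gives
$\capa^L_G(A\setminus\cC_1)=o(1)$. Finally, $\capa^L_G(A)$ is bounded in
probability, because $\EE_{n,p}[\vol(A)]\le2\rho$. Hence
$mq=u\capa^L_G(A)+o(1)$.
\end{proof}

\subsection{Limit of the capacity}
We now express $e^{-u\capa^L_G(A)}$ as the probability of an event involving a
few short walks. Similar Poisson families of finite walks appear in Bowen's
finitary interlacements \cite{Bow19}.

\begin{lemma}\label{lem:tree}
As $n\to\infty$, $\EE_{n,p}\big[e^{-u\capa^L_G(A)}\big]\to\varphi(u)^{|A|}$.
\end{lemma}

\begin{proof}
Consider the following experiment on a graph $\Gamma$ containing $A$. From each
$x\in A$ start a Poisson($u\deg(x)$) number of walks, and run each of them for a
number of steps uniform on $\{0,\dots,L-1\}$, all choices being independent. Say
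that a walk \emph{escapes} if it is not in $A$ at any positive time of its run.
The number of escaping walks is Poisson with mean $u\capa^L_\Gamma(A)$. Thus
$e^{-u\capa^L_\Gamma(A)}$ is the probability that no walk escapes.

We perform the experiment on $G$ and on a forest $\cF$ of independent copies of
$\cT$ rooted at the points of $A$, revealing each graph only as needed.
Initially just the points of $A$ are \emph{discovered}. To \emph{open} a
discovered vertex is to reveal all its neighbours, which then become discovered.
We first open the points of $A$. We then run the walks one after another, and
open each further vertex when it is first visited.

In $\cF$, each opening discovers a Poisson($\rho$) number of new vertices,
independently of the past. The expected number of openings is at most
$|A|(1+u\rho L)$, so by Wald's identity the expected number of discovered
vertices is $O(L)$. Hence a.a.s.\ at most $M=n^{1/3}$ vertices are discovered.

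Suppose that the two experiments have agreed so far, up to the names of the
vertices, that $d\le M$ vertices have been discovered, and that $v$ is to be
opened next. In $G$, no pair consisting of $v$ and another unopened vertex has
been examined. So the probability of finding a new edge from $v$ to a discovered
vertex is at most $Mp$. The number of undiscovered neighbours of $v$ has law
$\Bin(n-d,p)$. In total variation this is within $Mp$ of $\Bin(n,p)$, which is
within $np^2$ of Poisson($\rho$). The two openings can therefore be made to
agree except with probability $2Mp+np^2=O(M/n)$. Between openings we use the
same random choices for the walks in both graphs.

If at most $M$ vertices are discovered, there are at most $M$ openings. So the
outcomes of the two experiments differ with probability $O(M^2/n)+o(1)=o(1)$, and
\[
\EE_{n,p}\big[e^{-u\capa^L_G(A)}\big]
=\EE\big[e^{-u\capa^L_\cF(A)}\big]+o(1)
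=\EE\big[e^{-u\capa^L_\cT(\{\varnothing\})}\big]^{|A|}+o(1).
\]
As $L\to\infty$, the Ces\`aro mean $\capa^L_\cT(\{\varnothing\})$ tends to
$\capa_\cT(\varnothing)$ for every realisation of $\cT$. The lemma follows by
bounded convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
Take expectations in Lemma~\ref{lem:vacant}, where all terms are bounded, and
apply Lemma~\ref{lem:tree}. This gives $\bP_n[1\in\cW]\to\varphi(u)$ and
$\bP_n[1,2\in\cW]\to\varphi(u)^2$. By exchangeability, the mean of $|\cW|/n$
tends to $\varphi(u)$ and its variance tends to zero.
\end{proof}

\section{Comparison of starting distributions}\label{sec:comp}

Let $\bar\bP_n$ be the law of $(G,X)$ when $G$ has law $\PP_{n,p}$ and $X$ is
simple random walk on $G$ started at an independent uniform vertex of $[n]$. We
keep the notation $\cW=[n]\setminus\{X_0,\dots,X_t\}$. The first lemma is the
observation of Cooper and Frieze \cite{CF13}, which does not require $G$ to be
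connected.

\begin{lemma}\label{lem:markov}
Under $\bar\bP_n$, conditionally on $\cW=W$, the graph induced by $W$ has law
$\PP_{|W|,p}$.
\end{lemma}

\begin{proof}
Given $G$, a trajectory $x_0,\dots,x_t$ has probability
$n^{-1}\prod_{i<t}K(x_i,x_{i+1})$. This depends only on the states of pairs with
an endpoint in $\{x_0,\dots,x_t\}$. Summing over the trajectories with range
$[n]\setminus W$, we see that $\bar\bP_n[\cW=W\mid G]$ is a function of the pairs
not contained in $W$. It is thus independent of the graph induced by $W$.
\end{proof}

\begin{lemma}\label{lem:contig}
If events $E_n$ satisfy $\bar\bP_n[E_n]\to0$, then $\bP_n[E_n]\to0$.
\end{lemma}

\begin{proof}
Since $\rho(2-\xi)>1$, Lemma~\ref{lem:vol} shows that a.a.s.\
$\vol(\cC_1)\ge\xi n$. In that case $\pi(x)\le\xi^{-1}\deg(x)/n$ for every
$x\in[n]$. The two measures differ only in the law of $X_0$ given $G$. Under
$\bar\bP_n$ the degree of $X_0$ has law $\Bin(n-1,p)$, so by the Cauchy--Schwarz
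inequality
\[
\bP_n[E_n]\le o(1)+\xi^{-1}\,\bar\bE_n\big[\deg(X_0)\mathbf 1_{E_n}\big]
\le o(1)+\xi^{-1}\sqrt{(\rho+\rho^2)\,\bar\bP_n[E_n]}\,.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u\ne u_\star$ and $\epsilon>0$, and put $\lambda=\rho\varphi(u)$. By
\eqref{eq:ustar}, $\lambda>1$ if $u<u_\star$ and $0<\lambda<1$ if $u>u_\star$.
Let $C=C_\lambda$ be the constant of Theorem~\ref{thm:ER}. Let $F_n$ be the
event in \eqref{eq:super} or \eqref{eq:sub}, according to the case, with $\cW$
in place of $\cV^u$. By Proposition~\ref{prop:size} there is a sequence
$\epsilon_n\to0$ such that the event
\[
D_n=\big\{\big||\cW|-\varphi(u)n\big|\le\epsilon_nn\big\}
\]
satisfies $\bP_n[D_n]\to1$.

Every sequence $N=N(n)$ with $|N-\varphi(u)n|\le\epsilon_nn$ has
$Np\to\lambda$. Lemma~\ref{lem:markov} and Theorem~\ref{thm:ER} therefore show
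that $\bar\bP_n[F_n^c\mid\cW=W]\to0$, uniformly over the possible values $W$ of
$\cW$ on $D_n$. Hence $\bar\bP_n[D_n\setminus F_n]\to0$. By
Lemma~\ref{lem:contig} also $\bP_n[D_n\setminus F_n]\to0$, and so
$\bP_n[F_n]\to1$. This proves \eqref{eq:super} and \eqref{eq:sub} for $\cW$.

Under $\bP_n$, the components of $\cW$ are those of $\cV^u$ together with the
$\cC_i(G)$, $i\ge2$. Thus $|\cC_j(\cV^u)|\le|\cC_j(\cW)|$ for $j=1,2$, which
gives both logarithmic bounds. If $u<u_\star$, then $\cC_1(\cW)$ has
$\zeta(u,\rho)n+o(n)$ vertices, whereas a.a.s.\ all $\cC_i(G)$ with $i\ge2$ have
$O(\log n)$ vertices. So a.a.s.\ $\cC_1(\cV^u)=\cC_1(\cW)$, and the proof is
complete.
\end{proof}

\end{document}
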